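# A short proof of the PageRank mixing trichotomy on sparse random digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo and Quattropani proved that the PageRank surfer on a sparse random digraph relaxes in one of three ways, uniformly in the starting vertex and the restart distribution. We give a short proof of their full theorem. It rests on the fact that one step of the simple random walk moves the PageRank vector by at most the restart probability. Two of the three regimes then follow from the known cutoff of the simple random walk, through an inequality valid for every finite Markov chain. The third follows from a first-moment bound and the pigeonhole principle.

## 1. Introduction

### Setting

Let $G$ be a random digraph on $V=\{1,\dots,n\}$ from one of two models. In both, every prescribed degree lies between $2$ and a constant $\Delta$.

* **Directed configuration model (DCM).** Vertex $x$ has $d_x^+$ tails and $d_x^-$ heads, where $\sum_x d_x^+=\sum_x d_x^-=m$. Tails are matched to heads by a uniform bijection. Put $\mu_{\rm in}(x)=d_x^-/m$.
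* **Out-configuration model (OCM).** Vertex $x$ has $d_x^+$ tails, which are mapped into $V$ by a uniform injection, independently for each $x$. Put $\mu_{\rm in}(x)=1/n$.

Each tail gives one arc, and loops and parallel arcs are kept. The simple random walk follows a uniformly chosen outgoing arc at each step. Let $P$ be its transition matrix, and define the entropic time $T$ by
$$
H=\sum_x\mu_{\rm in}(x)\log d_x^+,\qquad T=\frac{\log n}{H}=\Theta(\log n).
$$

Given $\alpha\in(0,1)$ and a probability distribution $\lambda$ on $V$, the PageRank surfer has transition matrix
$$
P_{\alpha,\lambda}(x,y)=(1-\alpha)P(x,y)+\alpha\lambda(y).
$$
Let $\pi$ and $\pi_{\alpha,\lambda}$ be stationary distributions of $P$ and $P_{\alpha,\lambda}$. With $\|\cdot\|$ denoting total variation distance, put
$$
D_0^x(t)=\|P^t(x,\cdot)-\pi\|,\qquad 
D_{\alpha,\lambda}^x(t)=\|P_{\alpha,\lambda}^t(x,\cdot)-\pi_{\alpha,\lambda}\|.
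$$
Non-integer times are rounded down. Limits are taken as $n\to\infty$, and "w.h.p." means with probability tending to $1$. Let $\vartheta(c)=1$ for $c<1$ and $\vartheta(c)=0$ for $c>1$.

### Known results

The walk without restarts was analysed by Bordenave, Caputo and Salez.

**Theorem A** ([3, Theorem 1] for the DCM; [4, Theorem 1 and Example 1] for the OCM). *W.h.p. $\pi$ is unique. If $t/T\to c\in[0,\infty)\setminus\{1\}$, then $\max_x|D_0^x(t)-\vartheta(c)|\to0$ in probability.*

Taking this as their starting point, Caputo and Quattropani proved the following trichotomy.

**Theorem 1** ([6, Theorem 2]). *In either model, let $\alpha\to0$ and $\alpha T\to\gamma\in[0,\infty]$. The following limits hold in probability, where $\lambda$ ranges over all probability distributions on $V$.*

1. *If $\gamma=0$, then for all $s>0$ with $s\ne1$,*
$$\max_{\lambda,x}\big|D^x_{\alpha,\lambda}(sT)-\vartheta(s)\big|\to0.$$
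2. *If $0<\gamma<\infty$, then for all $s>0$ with $s\neq\gamma$,*
$$\max_{\lambda,x}\big|D^x_{\alpha,\lambda}(s/\alpha)-e^{-s}\vartheta(s/\gamma)\big|\to0.$$
3. *If $\gamma=\infty$, then for all $s>0$,*
$$\max_{\lambda,x}\big|D^x_{\alpha,\lambda}(s/\alpha)-e^{-s}\big|\to0.$$

The difficulty is the lower bound for arbitrary $\lambda$ in parts 2 and 3, where $\pi_{\alpha,\lambda}$ can be far from $\pi$. The proof in [6, Section 3] has four ingredients:

* a decomposition of the power series for $\pi_{\alpha,\lambda}P^t$;
* weight-truncated exploration trees of depth up to $(1-\eta)T$, with size and confinement estimates imported from inside the proofs in [3, 4];
* a joint exploration of two such trees, which bounds how often a path in one meets the last level of the other;
* a reduction from arbitrary starting vertices to locally tree-like ones.

I know of no other proof of Theorem 1. Similar trichotomies hold for walks on dynamic random graphs [1, 2], and for the distance between perturbed and unperturbed stationary distributions of lazy reversible chains with cutoff [8].

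### What is new

The proof below needs none of those four ingredients. It uses two new arguments.

* For $\gamma<\infty$, we move the PageRank vector across the cutoff window at negligible cost. This proves parts 1 and 2 together, upper and lower bounds alike, without examining the graph.
* For $\gamma=\infty$, the walk passes through many disjoint annuli while the PageRank vector hardly moves. One of these annuli must separate the two distributions.

The only external input is the statement of Theorem A, which does not involve restarts and is also assumed in [6]. Part 3 does not use it. The proof occupies Sections 2–4. Section 5 records a stronger conclusion that also covers the critical times omitted from Theorem 1.

## 2. Two elementary facts

Let $P$ be any finite stochastic matrix. Fix $x,\alpha,\lambda$, and write
$$
\nu=\pi_{\alpha,\lambda},\qquad F(t)=\|P^t(x,\cdot)-\nu P^t\|.
$$
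Applying $P$ does not increase total variation distance, so $F$ and $D_0^x$ are non-increasing.

For probability vectors $\mu,\mu'$, the restart terms cancel:
$$(\mu-\mu')P_{\alpha,\lambda}=(1-\alpha)(\mu P-\mu'P).$$
This shows that $\nu$ is unique. Iterating from $\mu=\delta_x$ and $\mu'=\nu$ gives the first fact, which is also the starting point of [6]:
$$
D^x_{\alpha,\lambda}(t)=(1-\alpha)^tF(t). \tag{1}
$$

The stationarity equation for $\nu$ reads $\nu-\nu P=\alpha(\lambda-\nu P)$. Hence $\|\nu P^k-\nu P^{k+1}\|\le\|\nu-\nu P\|\le\alpha$ for every $k\ge0$. Summing gives the second fact:
$$
\|\nu P^a-\nu P^b\|\le\alpha(b-a)\qquad\text{for all integers }0\le a\le b. \tag{2}
$$
Estimates of this kind are standard in perturbation theory; see for example [8]. From now on we use nothing about $\nu$ except (1) and (2), so uniformity in $\lambda$ is automatic.

## 3. The case $\gamma<\infty$

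**Lemma 2.** *For any finite stochastic matrix $P$ with stationary distribution $\pi$, and any integers $0\le a\le b$,*
$$
\sup_{t\ge0}|F(t)-D_0^x(t)|\;\le\;\big(1-D_0^x(a)\big)+\alpha(b-a)+\max_yD_0^y(b).
$$

*Proof.* Put $\delta=\alpha(b-a)+\max_yD_0^y(b)$. By (2) and convexity,
$$
\|\nu P^a-\pi\|\le\|\nu P^a-\nu P^b\|+\|\nu P^b-\pi\|\le\delta .
$$
For $t\ge a$, the triangle inequality therefore gives
$$|F(t)-D_0^x(t)|\le\|\nu P^t-\pi\|\le\delta.$$
In particular $F(a)\ge D_0^x(a)-\delta$. For $t\le a$, monotonicity then puts both $F(t)$ and $D_0^x(t)$ in the interval $[D_0^x(a)-\delta,\,1]$, whose length is the stated bound. ∎

**Proof of Theorem 1, parts 1 and 2.** Fix $\varepsilon\in(0,1)$, and take $a=\lfloor(1-\varepsilon)T\rfloor$ and $b=\lfloor(1+\varepsilon)T\rfloor$. By Theorem A, the first and third terms in Lemma 2 tend to $0$ in probability, uniformly in $x$. The second tends to $2\varepsilon\gamma$. None depends on $\lambda$. Since $\varepsilon$ is arbitrary,
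$$
\sup_{\lambda,x,t}|F(t)-D_0^x(t)|\to0\quad\text{in probability}. \tag{3}
$$

If $\gamma=0$ and $t=\lfloor sT\rfloor$, then $(1-\alpha)^t\to1$ and $t/T\to s$. If $0<\gamma<\infty$ and $t=\lfloor s/\alpha\rfloor$, then $(1-\alpha)^t\to e^{-s}$ and $t/T\to s/\gamma$. In both cases (1), (3) and Theorem A give the claim. ∎

## 4. The case $\gamma=\infty$

Here only times $o(\log n)$ matter. On that scale the walk moves away from its starting point at unit speed. The next lemma makes this precise. It is a variant of a standard observation (see [3, Section 3.2], following [7]), and we prove it in full.

Write $\operatorname{dist}(x,y)$ for the length of a shortest directed path from $x$ to $y$. Given a vertex $x$ and an integer $L\ge1$, define the annuli
$$
A_u=\{y:\ u-L<\operatorname{dist}(x,y)\le u\}.
$$

**Lemma 3.** *Let $h=o(\log n)$ be a positive integer. In either model, w.h.p. the bound*
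$$
P^u(x,A_u)\ge1-2^{-L}
$$
*holds simultaneously for all $x\in V$ and all integers $L\ge1$ and $0\le u\le h$.*

*Proof.* **Step 1: w.h.p. no set of $v\le4h+1$ vertices spans more than $v$ arcs.**

A set $S$ of $v$ vertices has at most $\Delta v$ tails, so there are at most $2^{\Delta v}$ ways to choose $v+1$ of them. Reveal the destinations of the chosen tails one at a time. Given that the earlier ones landed in $S$, the next does so with probability at most $\Delta v/m$ in the DCM and at most $v/n$ in the OCM. This is because sampling without replacement from $S$ only lowers the proportion of available destinations in $S$. Both bounds are at most $\Delta v/n$.

Since $\binom nv\le(en/v)^v$, the probability that some set violates the claim is at most
$$
\sum_{v=1}^{4h+1}\Big(\frac{en}{v}\Big)^v2^{\Delta v}\Big(\frac{\Delta v}{n}\Big)^{v+1}
=\frac{\Delta}{n}\sum_{v=1}^{4h+1}v\,(e\Delta2^\Delta)^v=n^{-1+o(1)}.
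$$

**Step 2: the bound holds on every graph with this property.**

Fix $x$ and a breadth-first search tree rooted at $x$. Each tree arc increases $\operatorname{dist}(x,\cdot)$ by exactly one. Among the arcs leaving vertices at distance less than $h$ from $x$, at most one is not a tree arc. Indeed, two such arcs, together with the tree paths from $x$ to their endpoints, would form a subgraph with $v\le4h+1$ vertices and $v+1$ arcs. Call the exceptional arc $f=(p,q)$, if it exists.

Let $X_0=x,X_1,\dots,X_u$ be the walk, with $u\le h$. Always $\operatorname{dist}(x,X_u)\le u$, so we may assume $u\ge L$. If steps $L,\dots,u$ all use tree arcs, then $\operatorname{dist}(x,X_u)\ge u-L+1$. Thus $X_u\notin A_u$ forces the walk to use $f$ at some step $j\ge L$.

Tree paths are unique, so the first $j$ arcs of such a walk are an initial segment of one fixed sequence:
$$
(\text{tree path }x\to p),\ f,\ (\text{tree path }q\to p),\ f,\ (\text{tree path }q\to p),\ f,\ \dots
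$$
Here paths may be empty, and the sequence stops at the first $f$ if there is no tree path from $q$ to $p$. In particular, the first $L$ arcs are prescribed. As all out-degrees are at least $2$, this has probability at most $2^{-L}$. ∎

**Proof of Theorem 1, part 3.** Put
$$t=\lfloor s/\alpha\rfloor,\qquad L=\lceil\alpha^{-1/3}\rceil,\qquad h=t+L^2.$$
Since $\alpha T\to\infty$, we have $h=O(1/\alpha)=o(\log n)$. Work on the event of Lemma 3, and take any $x$ and $\lambda$.

The $L$ annuli $A_t,A_{t+L},\dots,A_{t+(L-1)L}$ are disjoint. So one of them, say $A_u$, satisfies $\nu P^t(A_u)\le1/L$. By (2), $\nu P^u(A_u)\le1/L+\alpha L^2$. Since $F$ is non-increasing,
$$
1\ge F(t)\ge F(u)\ge P^u(x,A_u)-\nu P^u(A_u)\ge1-2^{-L}-\frac1L-\alpha L^2. \tag{4}
$$
The right side tends to $1$ and does not depend on $x$ or $\lambda$. As $(1-\alpha)^t\to e^{-s}$, the claim follows from (1). ∎

This completes the proof of Theorem 1.

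## 5. Further consequences

The same estimates give a single formula valid at all times. It is analogous to the product formula of [2] for dynamic random graphs.

**Corollary 4.** *In either model, for every sequence $\alpha\to0$,*
$$
\sup_{\lambda,\,x,\,t\in\mathbb Z_{\ge0}}\big|D^x_{\alpha,\lambda}(t)-(1-\alpha)^tD_0^x(t)\big|\to0\quad\text{in probability}.
$$

*Proof.* By passing to subsequences, we may assume $\alpha T\to\gamma\in[0,\infty]$. By (1), the absolute difference equals $(1-\alpha)^t|F(t)-D_0^x(t)|$. If $\gamma<\infty$, apply (3).

If $\gamma=\infty$, fix $s>0$. For $t\le s/\alpha$, both $F(t)$ and $D_0^x(t)$ tend to $1$ in probability, uniformly in $\lambda,x,t$, by (4), Theorem A and monotonicity. For $t>s/\alpha$, the difference is at most $(1-\alpha)^t\le e^{-s}$. Now let $s\to\infty$. ∎

Thus, when $\gamma<\infty$, any limiting profile of the simple random walk inside its cutoff window passes to the surfer, multiplied by $e^{-\gamma}$. An example is the Gaussian profile of [3, Theorem 2], under the hypotheses stated there.

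Finally, Section 3 used only the conclusion of Theorem A. Parts 1 and 2 of Theorem 1 therefore hold for every sequence of finite Markov chains, reversible or not, that satisfies that conclusion for some $T\to\infty$. This includes the sparse random stochastic matrices of [4] and the configuration models with heavy-tailed in-degrees of [5].
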